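# A Convergent Petviashvili Method for N-Soliton Solutions of the Fractional Schrödinger Equation in Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a Petviashvili method with one stabilizing factor per hump for the cubic fractional nonlinear Schrödinger equation (fNLSE) with a periodic potential. The potentials covered include the photorefractive lattice of any depth. We prove that, started from any well separated signed sum of Gaussians placed at lattice wells, the iteration converges on the whole space to an exact $N$-soliton. The required separation does not depend on $N$. The result holds in dimensions $d\le3$, for every order $d/2<\alpha\le2$ and every frequency in the semi-infinite gap. It needs no nondegeneracy or isolatedness hypothesis and no small parameter in the equation.

## 1 Introduction

Fractional derivatives are used to model nonlocal transport and dispersion. In quantum mechanics they lead to Laskin's fractional Schrödinger equation [1], whose nonlinear version is studied in optics. Its solitons are rarely explicit. They are commonly computed by the Petviashvili method (PM) [2] or by spectral renormalization [3]. Bayındır, Farazande, Altintas and Ozaydin [4] applied such a scheme to the fNLSE. They computed one- and two-hump profiles from Gaussians, in particular in a photorefractive lattice, and proposed $N$-solitons as a next step. They gave no proof of convergence or of existence.

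The convergence theory of PM concerns a single stabilizing factor. Local convergence under spectral hypotheses is proved in [5, 6], and periodic waves of the fractional KdV equation are treated in [7]. On bounded domains, Olson, Shukla, Simpson and Spirn [8] found a monotone quotient and obtained convergent subsequences. Liu, Wang and Zhao [9] recently proved subsequential convergence for a related flow, also on bounded domains, with a local rate under nondegeneracy. Lakoba and Yang [10] removed further unstable modes to compute some nonfundamental waves. These results do not give convergence to multi-hump states.

The existence of such states in a fixed lattice is itself delicate. The gluing methods of Séré [11], Coti Zelati and Rabinowitz [12] and Ackermann [13] assume that certain solutions, or compact sets of solutions, are isolated. Ackermann [14] verified a splitting property of this kind for a class of one-dimensional potentials with $\alpha=2$. For $\alpha<2$, multi-peak states are known in the semiclassical limit [15, 16].

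In this paper we prove convergence to $N$-solitons without such assumptions. We work with the cone of functions whose Fourier transform is nonnegative. Fourier positivity has been used by Albert [17] for spectral questions and by Lenzmann and Sok [18] for symmetry. We show that in a lattice this cone restores compactness and attracts nearby iterates. Each hump then behaves like a noisy one-soliton iteration that cannot leave its well.

## 2 Mathematical Formulation of the Multi-Factor Petviashvili Method

Let $d\in\{1,2,3\}$ and $d/2<\alpha\le2$. Standing waves $\psi=e^{i\mu t}u(x)$ of the fNLSE, with $u$ real, solve
$$Au=u^3,\qquad A=\tfrac12(-\Delta)^{\alpha/2}+V+\mu. \tag{1}$$
We make two assumptions.

- **Potential.** $V=V_0-\sum_{k\ne0}a_ke^{ik\cdot x}$ with $a_k=a_{-k}\ge0$ and $\sum a_k<\infty$. The set $\Lambda=\{y:\ k\cdot y\in2\pi\mathbb Z\text{ whenever }a_k>0\}$ is a lattice of rank $d$. Its points are the global minima of $V$, which we call wells.
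- **Frequency.** $\inf\operatorname{spec}A>0$.

Put $G=A^{-1}$. We equip $X=H^{\alpha/2}(\mathbb R^d;\mathbb R)$ with the inner product $\langle u,v\rangle=\int uAv$ and the norm $\|\cdot\|$. The embedding $X\subset L^4$ is locally compact, and $G:L^{4/3}\to X$ is bounded. Solutions of (1) are the critical points of
$$J(u)=\tfrac12\|u\|^2-\tfrac14\int u^4,\qquad F(u):=\nabla J(u)=u-Gu^3 .$$

Tile $\mathbb R^d$ by period cells $\Omega_z=z+\Omega$, $z\in\Lambda$. Write $|u|_z=\|u\|_{L^4(\Omega_z)}$ and $\gamma(z)=(1+|z|)^{-d-\alpha}$. The Sobolev inequality on each cell gives
$$\sum_z|u|_z^2\le C\|u\|^2. \tag{2}$$

Given wells $x_1,\dots,x_N$, assign each $z\in\Lambda$ to a nearest $x_j$. Let $I_j$ be the union of the cells assigned to $x_j$, and $\chi_j$ its indicator. The iteration is
$$u^{n+1}=\sum_{j=1}^NM_j[u^n]^{3/2}\,G\big(\chi_j(u^n)^3\big),\qquad M_j[u]=\frac{\int_{I_j}u^4}{\int_{I_j}u^3\,Gu^3}. \tag{3}$$
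For $N=1$ it is PM with a variant of the usual factor, in the spirit of [6]:
$$Tu=t(u)\,Gu^3,\qquad t(u)=\big(\|u\|_4^4/\|Gu^3\|^2\big)^{3/2}.$$
Define
$$\mathcal C=\{u\in X:\widehat u\ge0\},\qquad \mathcal P=\{U\in\mathcal C\setminus\{0\}:AU=U^3\}.$$

**Theorem 1.** *Let $g\in\mathcal C\setminus\{0\}$ satisfy $|g|\le C\gamma$, for example $g=e^{-|x|^2}$, and let $\delta>0$. There is $R>0$ with the following property. Take any $N\ge1$, any wells with $|x_i-x_j|\ge R$ for $i\ne j$, and any signs $\sigma_j=\pm1$. Then the iteration (3), started from*
$$u^0=\sum_j\sigma_j\,g(\cdot-x_j),$$
*is well defined and converges in $H^{\alpha/2}(\mathbb R^d)$ to a solution $u^\infty$ of (1). Moreover,*
$$u^\infty=\sum_j\sigma_jw_j(\cdot-x_j),\qquad \operatorname{dist}(w_j,\mathcal P)\le\delta,\qquad |w_j|_z\le C_1\gamma(z),$$
*with $C_1$ independent of $N$. For $N=1$ we have $w_1\in\mathcal P$. The error is $O(n^{-\kappa})$ for some $\kappa>0$ depending on $u^\infty$.*

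We first collect the basic tools. We write $u=\int\widehat u\,e^{i\xi\cdot x}d\xi$ and suppress the common factor $(2\pi)^d$ in Plancherel identities. With $m(\xi)=\frac12|\xi|^\alpha+V_0+\mu$,
$$\|u\|^2=\int m|\widehat u|^2-\sum_ka_k\int\widehat u(\xi+k)\overline{\widehat u(\xi)}\,d\xi,\qquad \int\prod_{i=1}^4u_i=\int_{\xi_1+\dots+\xi_4=0}\prod_{i=1}^4\widehat u_i(\xi_i). \tag{4}$$
Define $u^\sharp$ by $\widehat{u^\sharp}=|\widehat u|$. Then $\|u^\sharp\|\le\|u\|$ and $\|u^\sharp\|_4\ge\|u\|_4$.

**Lemma 1.** *The kernel of $G$ is strictly positive. We have $|\widehat{Gf}|\le\widehat{Gf^\sharp}$. If $\widehat f\ge0$, then $\widehat{Gf}\ge c(1+|\xi|^\alpha)^{-1}\widehat f$. In particular, $T$ preserves $\mathcal C\setminus\{0\}$. Finally,*
$$|Gf|_z\le C\sum_{z'}\gamma(z-z')\|f\|_{L^{4/3}(\Omega_{z'})}. \tag{5}$$

*Proof.* Take $\omega>0$ large, and set $B=\frac12(-\Delta)^{\alpha/2}+\omega$ and $W=\omega-\mu-V$. Then $W$ is positive and has nonnegative Fourier coefficients. Since $A=B-W$ is positive definite and $W$ is bounded, the series
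$$G=\sum_{n\ge0}(B^{-1}W)^nB^{-1}$$
converges as an operator from $X'$ to $X$. The kernel $\Gamma$ of $B^{-1}$ is positive and integrable, and $\Gamma(x)\le C|x|^{-d-\alpha}$ by the stable heat kernel bound [19]. All assertions except (5) follow term by term.

Let $\phi$ be the continuous, positive, periodic principal eigenfunction of $A$. Its eigenvalue $\omega_0$ lies in $\operatorname{spec}A$, so $\omega_0>0$. Hence $B^{-1}W\phi=\phi-\omega_0B^{-1}\phi\le\theta\phi$ for some $\theta<1$, and $(B^{-1}W)^n1\le C\theta^n$.

The kernel of the $n$th term is an integral over chains of $n+1$ jumps from $x$ to $y$. One jump has length at least $|x-y|/(n+1)$. Bound that factor pointwise and integrate the chains on its two sides. This gives
$$G(x,y)\le C|x-y|^{-d-\alpha}\sum_n(n+1)^{1+d+\alpha}\theta^n ,$$
which proves (5) for distant cells. For nearby cells use $G:L^{4/3}\to L^4$. ∎

For $u\ne0$ put
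$$Q(u)=\frac{\|u\|^2}{\|u\|_4^2},\qquad \bar u=\frac{\|u\|}{\|u\|_4^2}\,u,\qquad r(u)=\|F(\bar u)\| .$$
Then $\|\bar u\|=\|\bar u\|_4^2=Q(u)$ and $T\bar u=Tu$. Since $F(\bar u)\perp\bar u$, we have $\|G\bar u^3\|^2=Q^2+r^2$. Hölder's inequality gives $\|Gu^3\|^2\le\|u\|_4^3\|Gu^3\|_4$. These facts yield a quantitative form of the monotonicity in [8]:
$$0<\inf Q\le Q(Tu)\le\|Tu\|=\frac{Q(u)^3}{Q(u)^2+r(u)^2}\le Q(u). \tag{6}$$

We also use the Łojasiewicz–Simon inequality [20]. It applies to a real analytic functional on a Hilbert space at a critical point $u_*$ with Fredholm Hessian. It gives $\beta\in(0,\frac12]$ such that, near $u_*$,
$$|J(u)-J(u_*)|^{1-\beta}\le C\|F(u)\|. \tag{7}$$
Our $J$ is a polynomial. Its Hessian is $I-K_u$, where $K_uh=3G(u^2h)$ is compact, self-adjoint and nonnegative on $X$. So (7) holds at every solution.

## 3 Results and Discussion

### 3.1 Results for One Soliton

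**Lemma 2.** *Every $U\in\mathcal P$ is even and positive, and $\widehat U>0$ a.e. The restriction of $K_U$ to odd functions has norm less than $1$.*

*Proof.* The function $w=\widehat U$ is even because $U$ is real. Lemma 1 gives $w\ge c(1+|\xi|^\alpha)^{-1}w*w*w$. The function $w*w$ is continuous and positive at $0$. So $w>0$ a.e. on a fixed neighborhood of its own support, and hence on $\mathbb R^d$. The same inequality shows that $1/w$ is locally bounded.

If $h$ is a top eigenfunction of $K_U$, so is $h^\sharp$, and $\langle h^\sharp,U\rangle=\int U^3h^\sharp>0$. Since $K_UU=3U$, the function $U$ is a top eigenfunction. So is $|U|$, because $\||U|\|\le\|U\|$. Each of the functions $|U|\pm U=G(|U|^3\pm U^3)$ is zero or strictly positive. Thus $U$ has a strict sign, and the sign is positive because $w>0$.

Now let $h\ne0$ be odd, and write $\widehat h=iwf$ with $f$ real and odd. Equation (1) reads
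$$mw=\sum_ka_kw(\cdot+k)+w*w*w .$$
Let $d\nu=\prod w(\xi_i)$ on the hyperplane $\xi_1+\dots+\xi_4=0$, and write $f_i=f(\xi_i)$. Substituting in (4) gives $\int U^2h^2=-\int f_1f_2\,d\nu$ and
$$\|h\|^2=\int f_1^2\,d\nu+\tfrac12\sum_ka_k\int w(\xi)w(\xi+k)\big(f(\xi+k)-f(\xi)\big)^2d\xi .$$
By the symmetry of $\nu$,
$$\|h\|^2-3\int U^2h^2=\tfrac14\int(f_1+f_2+f_3+f_4)^2d\nu+\tfrac12\sum_ka_k\int w(\xi)w(\xi+k)\big(f(\xi+k)-f(\xi)\big)^2d\xi. \tag{8}$$

Suppose the right side vanishes. Then $f(\xi_1)+f(\xi_2)+f(\xi_3)=f(\xi_1+\xi_2+\xi_3)$ a.e. Since $f\in L^1_{\rm loc}$, we may differentiate in $\xi_1$ and $\xi_2$ as distributions, and we find that $f$ is linear. It is also periodic along a spanning set of vectors $k$. So $f=0$, a contradiction. Compactness of $K_U$ completes the proof. ∎

**Lemma 3.** *Let $u_n$ be bounded in $X$ and bounded away from $0$. Suppose that $\operatorname{dist}(u_n,\mathcal C)\to0$ and $F(u_n)\to0$. Then a subsequence converges in $X$ to an element of $\mathcal P$.*

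*Proof.* We may assume that $u_n\in\mathcal C$ and $u_n\rightharpoonup U\in\mathcal C$. Suppose that $u_n(\cdot+y_n)\rightharpoonup Z\ne0$ along a subsequence, with $y_n\in\Lambda$ and $|y_n|\to\infty$. Both $U$ and $Z$ solve (1), and $|\widehat Z|\le\widehat U$. Hence $U\in\mathcal P$.

Put $Y=Z^\sharp$. Lemma 1 gives $\widehat Y\le\widehat{GY^3}$, so by (4)
$$\int U^3Y\le\int U^3GY^3=\int UY^3\le\int U^3Y .$$
Since $\widehat U>0$ and $Y\neq0$, equality in the last step forces $\widehat Y=\widehat U$. Thus $\widehat Z=\widehat Ue^{i\vartheta}$ with $\vartheta$ real.

Let $\varphi_n=\xi\cdot y_n-\vartheta(\xi)$, and let $D$ be the unit ball. Both $\int_D\widehat u_n$ and $\int_D\widehat u_ne^{i\varphi_n}$ tend to $a=\int_D\widehat U>0$. So $\int_D\widehat u_n|e^{i\varphi_n}-1|^2\to0$. By Cauchy–Schwarz, $\int_D\widehat u_ne^{i\ell\varphi_n}\to a$ for every integer $\ell$.

By the Riemann–Lebesgue lemma, the functions $e^{i\ell\varphi_n}$ are asymptotically orthogonal in $L^2(D)$. Testing $\widehat u_n$ against $\sum_{\ell=1}^Le^{i\ell\varphi_n}$ gives $La\le C\sqrt L$ for every $L$, which is impossible.

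Local compactness now gives $\sup_z|u_n-U|_z\to0$, and (2) gives $\|u_n-U\|_4\to0$. Therefore $u_n=Gu_n^3+F(u_n)\to U$ in $X$, and $U\ne0$. ∎

On $\mathcal P$ we have $\|U\|=Q(U)$ and $J=Q^2/4$. By Lemma 3, each set $\mathcal P_E=\{U\in\mathcal P:Q(U)\le E\}$ is compact. By (7), $Q$ takes finitely many values on it.

The set $\mathcal P$ contains all ground states up to symmetries. The proof adapts the argument of [18].

**Proposition 1.** *The infimum of $Q$ is attained. Every minimizer is a multiple of $U(\cdot-y)$ with $U\in\mathcal P$ and $y\in\Lambda$.*

*Proof.* Since $Q(u^\sharp)\le Q(u)$, there is a minimizing sequence $u_n$ in $\mathcal C$. By (6), $r(u_n)\to0$, so Lemma 3 applied to $\bar u_n$ gives a minimizer.

Let $u$ be any minimizer. Then $u^\sharp$ is one too, and by (6) it is a multiple of some $U\in\mathcal P$. Write $\widehat u=|\widehat u|\zeta$. Equality in (4) gives, almost everywhere,
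$$\zeta(\xi_1)\zeta(\xi_2)\zeta(\xi_3)=\zeta(\xi_1+\xi_2+\xi_3),\qquad \zeta(\xi+k)=\zeta(\xi)\quad\text{if }a_k>0 .$$
Integrating the first identity against a test function of $\xi_2$ shows that $\zeta$ is continuous. Hence $\zeta=\pm e^{-iy\cdot\xi}$. The second identity gives $y\in\Lambda$. ∎

Next we show that the cone attracts. Put $s(u)=\operatorname{dist}(u,\mathcal C)/\|u\|$.

**Lemma 4.** *For each $E$ there are $L\geq1$, $\theta<1$ and $\delta_0>0$ such that*

- *$s(Tu)\le Ls(u)$ if $Q(u)\le E$;*
- *$s(Tu)\le\theta s(u)$ if $\operatorname{dist}(\bar u,\mathcal P_E)\le\delta_0$.*

*Proof.* Since $\|G\bar u^3\|\ge\|\bar u\|$, it suffices to compare $\operatorname{dist}(G\bar u^3,\mathcal C)$ with $\operatorname{dist}(\bar u,\mathcal C)$. The map $u\mapsto Gu^3$ preserves $\mathcal C$ and is Lipschitz on bounded sets. This gives the first bound.

If the second bound fails, there are $u_n\to U\in\mathcal P_E$ with
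$$\operatorname{dist}(Gu_n^3,\mathcal C)>(1-1/n)\operatorname{dist}(u_n,\mathcal C).$$
Let $p_n$ be the nearest point of $\mathcal C$ to $u_n$, and let $h_n=u_n-p_n\ne0$. Then $p_n\to U$, $\langle h_n,p_n\rangle=0$, and $\langle h_n,\varphi\rangle\le0$ for all $\varphi\in\mathcal C$. Along a subsequence, $h_n/\|h_n\|\rightharpoonup e$. The limit satisfies $\langle e,U\rangle=0$ and $\langle e,\varphi\rangle\le0$ on $\mathcal C$.

If $0\le\widehat\varphi\le\widehat U$, then $\varphi$ and $U-\varphi$ both lie in $\mathcal C$, so $\langle e,\varphi\rangle=0$. Such $\varphi$ span a dense subspace of the even functions. Hence $e$ is odd.

Finally, $Gu_n^3=Gp_n^3+K_Uh_n+o(\|h_n\|)$ and $Gp_n^3\in\mathcal C$. By compactness of $K_U$ and Lemma 2,
$$\limsup_n\frac{\operatorname{dist}(Gu_n^3,\mathcal C)}{\|h_n\|}\le\|K_Ue\|<1 ,$$
a contradiction. ∎

### 3.2 Results for Noisy Perturbations

Fix $g\in\mathcal C\setminus\{0\}$, and fix $E>Q(g)$ that is not a value of $Q$ on $\mathcal P$. An *$\varepsilon$-orbit* is a finite or infinite sequence with $w^0=g$ and $\|w^{n+1}-Tw^n\|\le\varepsilon$.

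**Proposition 2.**

1. *For small $\varepsilon$, the quantities $\|w^n\|$, $\|w^n\|_4$ and $\|G(w^n)^3\|$ are bounded above and below, uniformly over all $\varepsilon$-orbits. In particular, $t(w^n)\le t_*$ for a constant $t_*$.*
2. *For each $\rho>0$ there is $R_1$ such that, for small $\varepsilon$, we have $|w^n|_z\le\rho$ for all $n$ and all $|z|\ge R_1$.*
3. *For each $\delta>0$, if $\varepsilon$ is small, every infinite $\varepsilon$-orbit satisfies $\operatorname{dist}(w^n,\mathcal P_E)\le\delta$ for all large $n$.*

*Proof.* Call $u$ *$\delta$-good* if $\operatorname{dist}(\bar u,\mathcal P_E)\le\delta$. By (6) and Lemma 3, for each $\delta>0$ there is $\eta(\delta)>0$ such that
$$Q(u)\le E,\quad s(u)\le\eta(\delta),\quad u\text{ not $\delta$-good}\quad\Longrightarrow\quad Q(Tu)\le Q(u)-2\eta(\delta). \tag{9}$$
By (6), as long as $Q(w^n)\le E$, replacing $Tw^n$ by $w^{n+1}$ changes $Q$ and $s$ by at most $C\varepsilon$.

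*Part 1.* Choose $\delta_1\le\delta_0$ with $\max_{\mathcal P_E}Q\le E-2\delta_1$, and put $\eta_1=\eta(\delta_1)$. Choose $\lambda>0$ with $Le^{-2\lambda\eta_1}\le\theta$, and set $S=e^{\lambda Q}s$.

Suppose that $Q(u)\le E$ and $S(u)\le\sigma\le\eta_1$. Apply Lemma 4 if $u$ is $\delta_1$-good, and Lemma 4 with (9) otherwise. In both cases,
$$S(Tu)\le\theta\sigma,\qquad Q(Tu)\le E-\min(\delta_1,2\eta_1).$$
Since $S(g)=0$, the set $\{Q\le E,\ S\le\sigma\}$ contains every $\varepsilon$-orbit when $\varepsilon$ is small in terms of $\sigma$. Part 1 follows from (6) and $\|Gw^3\|\ge\|w\|_4^4/\|w\|$.

Now take $\sigma\le\eta(\delta)$. For $\varepsilon$ small in terms of $\delta$, we obtain:

> (∗) A step from an iterate that is not $\delta$-good lowers $Q$ by at least $\eta(\delta)$. No step raises $Q$ by more than $C\varepsilon$.

So at most $n_0=\lceil E/\eta(\delta)\rceil$ consecutive steps start from iterates that are not $\delta$-good. The map $T$ fixes $\mathcal P_E$ and is Lipschitz near it. Hence, for small $\delta$,
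$$w^n\text{ is $\delta$-good}\quad\Longrightarrow\quad\operatorname{dist}(w^{n+1},\mathcal P_E)\le C\delta+\varepsilon. \tag{10}$$

*Part 2.* We may assume that $\rho$ is small. Let $\tau_n(a)=\sup_{|z|\ge a}|w^n|_z$. By (5),
$$\tau_{n+1}(a+a')\le C\tau_n(a)^3+C\sum_{|z|>a'}\gamma(z)+C\varepsilon .$$
So for a fixed large $a'$ and small $\varepsilon$, the bound $\tau_n(a)\le\rho$ implies $\tau_{n+1}(a+a')\le\rho$.

By (10) and compactness of $\mathcal P_E$, we can choose $\delta$ and $a$ so that $\tau_0(a)\le\rho$, and so that $\tau_{n+1}(a)\le\rho$ whenever $w^n$ is $\delta$-good. Then $R_1=a+n_0a'$ works.

*Part 3.* By (10), it suffices to show that all late iterates are $\delta$-good. Let $q_1<\dots<q_l$ be the values of $Q$ on $\mathcal P_E$. Choose $\delta'$ with $4\delta'\le\eta(\delta)$ and with $5\delta'$ below all gaps $q_{i+1}-q_i$. Take $\varepsilon$ so small that (∗) holds for both $\delta$ and $\delta'$, with $C\varepsilon\le\delta'$.

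For $\ell=q_i\pm2\delta'$, the inequality $Q(w^n)\le\ell$ persists once it holds. Indeed, either $Q(w^n)\le\ell-\delta'$, or $w^n$ is not $\delta'$-good and $Q$ decreases.

There are infinitely many $\delta'$-good iterates. Let $i$ be the least index for which $Q(w^{n_1})\le q_i+2\delta'$ at some time $n_1$. Suppose that some $w^n$ with $n\ge n_1$ is not $\delta$-good. Then $Q\le q_i-2\delta'$ at all later times. The next $\delta'$-good iterate has $Q$ within $\delta'$ of some $q_{i'}$ with $i'<i$. This contradicts the choice of $i$. ∎

### 3.3 Results for N Solitons

We now prove Theorem 1. In Steps 1 and 2, all constants are independent of $N$, $n$ and the configuration.

Write $\|\varphi\|_j=\|\varphi\|_{L^4(I_j)}$. Put $\varsigma=\alpha+3d/4>d$ and $\epsilon_{ij}=|x_i-x_j|^{-\varsigma}$. Separation gives $\sum_{i\ne j}\epsilon_{ij}\le CR^{-\varsigma}$.

If $z$ is assigned to $x_j$, then $|z-x_i|\ge\max(|z-x_j|,|x_i-x_j|/2)$. Consequently, if $|\varphi|_z\le\gamma(z-x_i)$ for all $z$, then
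$$\|\varphi\|_j\le C\epsilon_{ij}\quad(j\ne i). \tag{11}$$
For $z$ assigned to $x_j$, we also have
$$\sum_{i\ne j}\gamma(z-x_i)\le C(R+|z-x_j|)^{-\alpha}. \tag{12}$$
Since $\gamma*\gamma\le C\gamma$ on $\Lambda$, (5) gives a constant $C_G$ such that, for every $y\in\Lambda$,
$$\|f\|_{L^{4/3}(\Omega_z)}\le\gamma(z-y)\ \ \forall z\quad\Longrightarrow\quad|Gf|_z\le C_G\gamma(z-y)\ \ \forall z. \tag{13}$$

For $u=u^n$, put $f_j=\chi_ju^3$ and $v_j=Gf_j$. Define the humps by
$$y_j^0=\sigma_jg(\cdot-x_j),\qquad y_j^{n+1}=M_j^{3/2}v_j,\qquad w_j^n=\sigma_jy_j^n(\cdot+x_j).$$
Then $u^n=\sum_jy_j^n$.

**Step 1: each hump is a noisy one-soliton orbit.** Fix $\rho$ with $16t_*C_G\rho^2\le1$, and take $R_1$ from Proposition 2. There is then $C_2$ such that $4|w^n|_z^3\le C_2\gamma(z)$ for $|z|<R_1$ on all $\varepsilon$-orbits with small $\varepsilon$. Fix $C_1\ge4t_*C_G(C_2+1)$ with $|g|_z\le C_1\gamma(z)$.

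We claim that, for each small $\varepsilon$, if $R$ is large enough, then every $(w_j^n)_n$ is an $\varepsilon$-orbit and
$$|w_j^n|_z\le C_1\gamma(z). \tag{14}$$

Assume this up to time $n$. By (11),
$$\|\chi_ju-y_j^n\|_4=O(R^{-\varsigma}). \tag{15}$$
Let $z$ be assigned to $x_j$. By (12), (14) and part 2 of Proposition 2,
$$|u|_z^3\le4|y_j^n|_z^3+CC_1^3(R+|z-x_j|)^{-3\alpha}\le\big(4\rho^2C_1+C_2+CC_1^3R^{d-2\alpha}\big)\gamma(z-x_j).$$
Since $2\alpha>d$, the last summand in the bracket is at most $1$ for large $R$. Now (13) and (11) give
$$|v_j|_z\le C_G(4\rho^2C_1+C_2+1)\gamma(z-x_j),\qquad \|v_j\|_i\le C\epsilon_{ij}\quad(i\ne j). \tag{16}$$

The denominator of $M_j$ therefore equals $\|v_j\|^2+O(R^{-\varsigma})$. By (15) and part 1 of Proposition 2, it is bounded below, and
$$M_j^{3/2}=t(w_j^n)+O(R^{-\varsigma})\le2t_*,\qquad \|w_j^{n+1}-Tw_j^n\|=O(R^{-\varsigma})\le\varepsilon .$$
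Multiplying (16) by $2t_*$ gives (14) at time $n+1$. This proves the claim.

**Step 2: a Lyapunov function.** We may decrease $\delta$. The constant $C_1$ does not depend on $\delta$. Choose $\varepsilon$ by part 3 of Proposition 2, and then $R$ by Step 1. For all large $n$, every $w_j^n$ is within $\delta$ of $\mathcal P_E$.

Fix such an $n$. Write $u'=u^{n+1}$, $h=u'-u$, $F=F(u)$, $F'=F(u')$ and $e=\delta+R^{-\varsigma}$. By (15) and (16), the functions $u$, $u'$, $v_j$ and $Gu^3$ all lie within $O(e)$, in $\|\cdot\|_j$, of the same function $\sigma_jU(\cdot-x_j)$ with $U\in\mathcal P_E$.

Define
$$m_j=\int_{I_j}u^4,\qquad b_j=\int f_jF,\qquad \tau_j=M_j^{3/2}-1 .$$
The numbers $m_j$ are bounded above and below, $b_j=O(e)$, and $M_j=m_j/(m_j-b_j)$. Hence
$$\tau_j=\big(\tfrac32+O(e)\big)\frac{b_j}{m_j},\qquad \int f_jv_j=m_j+O(e),\qquad h=-F+\sum_j\tau_jv_j. \tag{17}$$

By (2), $\sum_j\|\varphi\|_j^2\le C\|\varphi\|^2$. Write $|b|$ for the Euclidean norm of $(b_j)$. Hölder's inequality on each $I_j$ and duality give
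$$|b|\le C\|F\|,\qquad \Big\|\sum_j\tau_jv_j\Big\|\le C|b|,\qquad \|h\|+\|F'\|\le C\|F\|. \tag{18}$$
For the last bound we used $F'=F+h-G(u'^3-u^3)$.

Since $\int u^4$ is convex,
$$J(u')\le J(u)+\langle F,h\rangle+\tfrac12\|h\|^2=J(u)-\tfrac12\|F\|^2+\tfrac12\Big\|\sum_j\tau_jv_j\Big\|^2 .$$
Thus
$$J(u')\le J(u)-\tfrac12\|F\|^2+C_3|b|^2. \tag{19}$$

It remains to estimate the next defects $b'_j=\int_{I_j}u'^3F'$. The formula for $F'$ gives
$$b_j'=b_j+\int f_jh-\int v_j(u'^2+u'u+u^2)h+O(e\|F'\|_j).$$
Splitting the second integral over the sets $I_i$ and using (16), we get
$$\int v_j(u'^2+u'u+u^2)h=3\int f_jh+O\Big(e\|h\|_j+\sum_{i\ne j}\epsilon_{ij}\|h\|_i\Big).$$
By (17) and (16),
$$\int f_jh=\tfrac12b_j+O\Big(e|b_j|+\sum_{i\ne j}\epsilon_{ij}|b_i|\Big).$$
The main terms in $b'_j$ cancel, since $b_j+\frac12b_j-\frac32b_j=0$. By Schur's test, the matrix $(\epsilon_{ij})_{i\neq j}$ has $\ell^2$ norm $O(R^{-\varsigma})$. With (18) we conclude that $|b'|\le Ce\|F\|$.

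Set $\Phi_n=J(u^n)+C_3|b^n|^2$. If $\delta$ is small and $R$ is large, (19) gives
$$\Phi_{n+1}\le\Phi_n-\tfrac14\|F(u^n)\|^2\qquad\text{for all large }n. \tag{20}$$

**Step 3: convergence.** Now fix the configuration. The sequence $u^n$ is bounded in $X$, and it is tight in $L^4$ by (14). So it is precompact in $L^4$ and then, by (3), in $X$. By (20), $F(u^n)\to0$. Let $u_*$ be a limit point. It solves (1), and $\Psi_n=\Phi_n-J(u_*)$ eventually decreases to $0$.

If $\Psi_n=0$ for some large $n$, then (20) and (18) show that the sequence is stationary from then on. Otherwise we use the standard Łojasiewicz argument [21]. When $u^n$ is near $u_*$, (7) and (18) give $\Psi_n^{1-\beta}\le C\|F(u^n)\|$. By concavity and (20),
$$\Psi_n^\beta-\Psi_{n+1}^\beta\ge\beta\Psi_n^{\beta-1}(\Psi_n-\Psi_{n+1})\ge c\|F(u^n)\|\ge c'\|u^{n+1}-u^n\| .$$

Start at a late time when $u^n$ is very close to $u_*$. Summing this inequality shows that the sequence stays in the neighborhood where (7) holds and has finite length. Therefore $u^n\to u^\infty:=u_*$, and $\|u^n-u^\infty\|\le C\Psi_n^\beta$. The recursion $\Psi_n-\Psi_{n+1}\ge c\Psi_n^{2-2\beta}$ gives the algebraic rate.

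The humps $w_j^n$ converge because $u^n$ does. Their limits inherit (14) and lie within $\delta$ of $\mathcal P_E$. For $N=1$, all $w_1^n$ lie in $\mathcal C$, so $w_1\in\mathcal P$. This proves Theorem 1. ∎

Uniformity in $N$ also gives infinite soliton arrays.

**Corollary.** *With $R$ as in Theorem 1, every infinite $R$-separated set of wells and every sign sequence carry a solution $u=\sum_j\sigma_jw_j(\cdot-x_j)$ of $u=Gu^3$. It satisfies $\operatorname{dist}(w_j,\mathcal P)\le\delta$ and $\sup_z|u|_z<\infty$.*

*Proof.* Apply Theorem 1 to the first $N$ wells. By (14), along a diagonal subsequence each hump converges weakly in $X$ and strongly in $L^4$. The distance bound persists because $\mathcal P_E$ is compact. By (14), (5) and dominated convergence, the equation passes to the limit on every cell. ∎

### 3.4 Results for the Photorefractive and Zero Potentials

The potential $V=I_0\cos^2(k_xx)$ with $I_0>0$ becomes $\frac{I_0}2(1-\cos2k_xx)$ when the origin is moved to a minimum. Theorem 1 therefore applies for every depth, every period, every $\alpha\in(\frac12,2]$ and every frequency in the semi-infinite gap. This includes $V=2\cos^2(2x)$ with $\mu=2$, as in [4], provided the Gaussians are centered at points of $\frac\pi4+\frac\pi2\mathbb Z$. Square and cubic cosine lattices are covered as well.

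The additional factors are needed. At a solution $u$, the derivative of the one-factor map $T$ equals $K_u$ on $u^\perp$. Take $u=u^\infty$ with $N\ge2$. The estimates of Step 2 give $\langle K_uh,h\rangle\ge(3-O(e))\|h\|^2$ on $\operatorname{span}\{v_1,v_2\}$. This plane meets $u^\perp$ nontrivially. So these $N$-solitons are linearly unstable fixed points of $T$.

The lattice is needed too. If $V=0$ and $\alpha<2$, every nonzero nonnegative solution in $X$ is radially decreasing about some point [22, Proposition 3.1]. The same is classical for $\alpha=2$. The positive two-hump profiles computed for $V=0$ in [4] can therefore only be approximate solutions.

## 4 Conclusion

We proved that a Petviashvili iteration with cellwise stabilizing factors converges from explicit initial data to $N$-solitons of the lattice fNLSE. The signs are arbitrary, and the separation is independent of $N$. We also showed that ground states are centered at wells and that infinite soliton arrays exist. The lattice enters through identity (8), which shows that it removes the translational zero mode at every depth.

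The result has limits. Our iteration applies the full inverse $G$, whereas the scheme of [4] treats the potential explicitly, and we do not analyze spatial discretization. The separation $R$ is not explicit. We do not treat $\alpha\le d/2$, the Rosen–Morse potential, or stability under the time-dependent equation. We also leave open whether $\mathcal P$ consists of a single nondegenerate soliton.
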